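# A strong approximation for the Quicksort process

Claude

*Autonomous unpublished manuscript*

**Abstract.** The normalized running time $Y_n$ of Quicksort on the fly converges to the Quicksort process $Y$ of Ragab and Roesler. We determine the speed of this convergence in the Skorokhod metric up to a power of $\ln n$. There is a coupling in which the distance between $Y_n$ and $Y$ is $O(\ln^8 n/n)$ with high probability. In every coupling it is at least of order $\ln^2 n/(n\ln\ln n)$. The same bounds hold for the Prokhorov metric and all minimal $L_s$-metrics on path space.

AMS classification: Primary 60F17, Secondary 60F15, 68P10.

*Keywords:* Quicksort, running time, weighted branching process, strong approximation, Skorokhod metric.

## 1 Introduction

The number of comparisons of Quicksort, centred and divided by the input size, has a nondegenerate limit. Régnier [13] found it as a martingale limit, and Roesler [14] as the solution of a stochastic fixed point equation.

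If the algorithm always works on the leftmost unsorted list, it emits the keys one by one in increasing order. This is Quicksort on the fly, a version of Martínez' Partial Quicksort [8]. Its running time is a process indexed by the rank of the emitted key. Ragab and Roesler [12] constructed the limiting process and proved convergence of the finite dimensional distributions on $(0,1]$. Later Roesler [15] obtained almost sure convergence in the Skorokhod metric.

How close is the discrete process to its limit? The rates known to me concern its end point, the cost of complete sorting. For the minimal $L_s$-metrics, $s\ge2$, Fill and Janson [4] proved the bounds $O(n^{-1/2})$ and $\Omega(\ln n/n)$. Neininger and Rüschendorf [10] showed that $\ln n/n$ is the exact order in the Zolotarev metric $\zeta_3$. When the input is a growing iid sample, the error at the end point has order $\sqrt{\ln n/n}$ [2, 9], so this natural coupling cannot do better for the process. See [5] for the corresponding fluctuations of Quickselect.

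We show that a different coupling approximates the whole path within $1/n$ times a power of $\ln n$. We also show that the rate $\ln n/n$, suggested by the end point, is false for the process.

Let $X(n,l)$ be the number of comparisons made until the $l$-th smallest of $n$ keys is emitted. We have $X(0,0)=X(1,1)=0$ and
$$(X(n,l))_{l=1}^n\overset{\mathcal D}=\big(n-1+X^1(I-1,l\wedge(I-1))+1_{l>I}X^2(n-I,l-I)\big)_{l=1}^n. \tag{1}$$
Here $I$ is uniform on $\{1,\dots,n\}$, and $X^1,X^2$ are copies of $X$, all three independent. With the harmonic numbers $H_j$, the expectation is [8]
$$a(n,l)=2n+2(n+1)H_n-2(n+3-l)H_{n+1-l}-6l+6. \tag{2}$$
Put
$$Y_n(t)=\frac{X(n,l)-a(n,l)}n,\qquad l=1\vee\lfloor nt\rfloor,\quad t\in[0,1]. \tag{3}$$
This is the process of [12], except that on $[0,1/n)$ we use its value at $1/n$ in place of $0$. The change allows us to include $t=0$.

Let $V=\{1,2\}^*$ be the binary tree and let $U^v$, $v\in V$, be iid uniform on $(0,1)$. The Quicksort process $Y=Y^\emptyset$ of [12] belongs to a family of cadlag processes with
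$$Y^v(t)=C(t,U^v)+\begin{cases}U^vY^{v1}(t/U^v),&t<U^v,\\ U^vY^{v1}(1)+(1-U^v)Y^{v2}\big(\frac{t-U^v}{1-U^v}\big),&t\ge U^v.\end{cases} \tag{4}$$
With $\phi(x)=2x\ln x$, the cost function is
$$C(t,x)=\begin{cases}2x-1+\phi(x)+\phi(1-t)-\phi(x-t),&t<x,\\ C(x):=1+\phi(x)+\phi(1-x),&t\ge x.\end{cases}$$
As in [12] we use the Skorokhod metric
$$d(g,h)=\inf_\lambda\ \|\lambda-\mathrm{id}\|_\infty\vee\|g-h\circ\lambda\|_\infty,$$
where $\lambda$ runs over the increasing bijections of $[0,1]$.

Our first result is a strong approximation in the sense of Komlós, Major and Tusnády [7].

**Theorem 1.** *There is a constant $K_0$ such that for all $n\ge3$ and $x\ge\ln n$ there is a coupling of $Y_n$ and $Y$ with*
$$P\Big(d(Y_n,Y)>\frac{K_0x^8}n\Big)\le e^{-x}.$$

Our second result shows that only the logarithmic factor can be improved.

**Theorem 2.** *There is a constant $c>0$ such that for all large $n$ and every coupling of $Y_n$ and $Y$*
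$$P\Big(d(Y_n,Y)\ge\frac{c\ln^2n}{n\ln\ln n}\Big)\ge1-n^{-2}.$$

Let $\pi$ be the Prokhorov metric belonging to $d$. Let $\ell_s(Y_n,Y)$ be the infimum of $\|d(Y_n,Y)\|_s$ over all couplings.

**Corollary 3.** *For $1\le s<\infty$ there are constants $c',K_s'>0$ such that for large $n$*
$$\frac{c'\ln^2n}{n\ln\ln n}\ \le\ \pi(Y_n,Y),\ \ell_s(Y_n,Y)\ \le\ \frac{K_s'\ln^8n}n .$$
*There is also a coupling with $\sup_{t\in[0,1]}E|Y_n(t)-Y(t)|=O(\ln^9n/n)$.*

The last statement gives a uniform rate for the finite dimensional convergence in [12]. I do not determine the exact power of the logarithm, which lies between $2$ and $8$.

The coupling of [12, 14] obtains the discrete pivots by rounding the $U^v$. Every vertex then contributes a small error, and the errors add up to order $\sqrt n$. We use rounding only near the root. Below that, we shift the total cost of one large continuous subtree so that it absorbs the errors of all the other subtrees. This creates a slight dependence, which we remove by the Knothe–Rosenblatt transformation [6, 16]. The removal causes a new error, but a much smaller one, because the variances of the discrete and the continuous cost nearly agree.

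Coordinatewise transport estimates of this kind are familiar from Talagrand [17]. Cutting a run of Quicksort into many sublists to gain smoothness was used for a local limit theorem in [3]. The lower bound follows Bártfai's principle [1] of looking for a rare local pattern that only one of the two processes can produce.

Section 2 contains the basic estimates and Section 3 the perturbations of the limit. Theorem 1 is proved in Section 4, and Theorem 2 and Corollary 3 in Section 5.

## 2 Weighted trees and the uncentred process

We write $A\lesssim B$ or $A=O(B)$ if $|A|$ is at most an absolute constant times $B$. In Sections 2–4, $p$ is an integer larger than a suitable absolute constant, and *whp* means outside an event of probability $O(e^{-p})$.

By Markov's inequality $|A|\le e\|A\|_p$ whp. The maximum of $O(e^p)$ random variables has $L_p$-norm at most a constant times the largest of their $L_p$-norms. We shall also use the following inequality [11, Theorem 4.1]. A martingale with $M_0=0$, differences $D_j$ and filtration $(\mathcal F_j)$ satisfies
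$$\big\|\max_j|M_j|\big\|_p\lesssim\sqrt p\,\Big\|\Big(\sum_jE(D_j^2\mid\mathcal F_{j-1})\Big)^{1/2}\Big\|_p+p\,\big\|\max_j|D_j|\big\|_p. \tag{5}$$

A *tree* is a family $\mathbf U=(U^v)_{v\in V}$ with values in $(0,1)$. It is *uniform* if the coordinates are iid uniform. Its path weights are
$$L_\emptyset=1,\qquad L_{v1}=L_vU^v,\qquad L_{v2}=L_v(1-U^v).$$
We regard $Y$ and $Q=Y(1)$ as functions of $\mathbf U$. An upper index $v$ refers to the subtree at $v$. For a uniform tree, $Q$ has the Quicksort distribution, with mean $0$, variance $\sigma^2=7-2\pi^2/3$ and finite exponential moments [14].

**Proposition 4.** *For $s\ge1$ we have $\big\|\,\|Y\|_\infty\big\|_s\lesssim s$.*

*Proof:* By [12], $Y$ is the a.s. uniform limit of processes $R_k$. Here $R_0=0$, and $R_k$ is the right side of (4) with $R_{k-1}$ in place of $Y$, except that the term $Y^1(1)=Q^1$ is kept. Since $|C|\le4$,
$$\|R_k\|_\infty\le4+\max\big(U\|R^1_{k-1}\|_\infty,\ |Q^1|+(1-U)\|R^2_{k-1}\|_\infty\big),\qquad U=U^\emptyset.$$
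For $x,y\ge0$ and $u\in[0,1]$ we have
$$\cosh(x+y)\le e^x\cosh y,\quad \cosh(x\vee y)\le\cosh x+\cosh y-1,\quad\cosh(ux)-1\le u^2(\cosh x-1).$$
Hence $E\cosh(t\|R_{k-1}\|_\infty)\le2$ implies
$$E\cosh(t\|R_k\|_\infty)\le e^{4t}\big(\tfrac13+\tfrac43Ee^{t|Q|}\big)\le2$$
for a small fixed $t>0$. Induction and Fatou's lemma give an exponential moment of $\|Y\|_\infty$. q.e.d.

For cadlag functions $g$ on $[0,x]$ and $h$ on $[0,y]$ put
$$d_*(g,h)=\inf_\lambda\ \big(p\|\lambda-\mathrm{id}\|_\infty\big)\vee\|g-h\circ\lambda\|_\infty,$$
with $\lambda:[0,x]\to[0,y]$ an increasing bijection. This distance satisfies the triangle inequality. It dominates $|\bar g-\bar h|$, where $\bar g=g(x)$ denotes the final value.

The concatenation $g\oplus h$ equals $g(t)$ for $t<x$ and $\bar g+h(t-x)$ for $x\le t\le x+y$. If $g_i,h_i$ have domains of lengths $x_i,y_i$, then concatenating the time changes gives
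$$d_*\Big(\bigoplus_i g_i,\bigoplus_i h_i\Big)\le\max_id_*(g_i,h_i)+\max_j\Big|\sum_{i\le j}(\bar g_i-\bar h_i)\Big|+p\sum_i|x_i-y_i|. \tag{6}$$

We now remove the centring. With Euler's constant $\gamma$, define for real $x>0$ and integers $m\ge2$
$$\begin{aligned}\mu(x,t)&=2x+\phi(x)-\phi(x-t)+(2\gamma-6)t,\\ W_x(t)&=xY(t/x)+\mu(x,t),&& t\in[0,x],\\ X_m(t)&=X\big(m-1,(\lfloor t\rfloor+1)\wedge(m-1)\big),&&t\in[0,m].\end{aligned}$$
Let $X_1=0$ on $[0,1]$. Then (4) and (1) become
$$W_x=x+W^1_{xU}\oplus W^2_{x(1-U)},\qquad X_m\overset{\mathcal D}=m-2+X^1_I\oplus X^2_{m-I}, \tag{7}$$
with $U=U^\emptyset$ and $I$ uniform on $\{1,\dots,m-1\}$. For $a_m=E\bar X_m$, the classical formulas for the mean and variance of Quicksort give (see [4, Section 1])
$$|a_m-\mu(m,m)|\le3,\qquad\operatorname{Var}\bar X_m=\sigma^2m^2+O(m\ln(2m)). \tag{8}$$

For a fixed tree we have the scaling relation
$$W_x(xt)=xW_1(t)+t\phi(x),\qquad t\in[0,1]. \tag{9}$$
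A linear time change therefore yields
$$d_*(W_x,W_y)\lesssim|x-y|(p+\|Y\|_\infty)+|\phi(x)-\phi(y)|. \tag{10}$$

Suppose two trees differ only at $v$, where they have values $u,u'$ with $u'\ge u/2$ and $1-u'\ge(1-u)/2$. Put $Z^v=1+\|Y^{v1}\|_\infty+\|Y^{v2}\|_\infty$. Then for $1\le x\le e^p$
$$\begin{aligned}|Q-Q'|&\lesssim L_v|u-u'|\big(Z^v+|\ln(u(1-u))|\big),\\ d_*(W_x,W_x')&\lesssim xL_v|u-u'|\big(p+Z^v+|\ln L_v|+|\ln(u(1-u))|\big).\end{aligned} \tag{11}$$
The first line follows from (4) at $t=1$ and the mean value theorem. For the second, apply (10) at both children of $v$. By (6) and (7) this gives the stated bound for the two versions of $W^v_{xL_v}$, and then for $W_x$.

Given an integer $m$, define *integer sizes* by $m_\emptyset=m$ and, whenever $m_v\ge2$,
$$m_{v1}=\lceil(m_v-1)U^v\rceil,\qquad m_{v2}=m_v-m_{v1}.$$

An *exploration* of a uniform tree starts with the root as its only leaf. At each step it either stops or splits a leaf $v$ into $v1,v2$ and reveals $U^v$. Decisions depend only on the values already revealed. Write $T$ for the set of split vertices and $\partial T$ for the final leaves. Given a finite exploration, the subtrees at its leaves are independent uniform trees. By (7),
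$$W_x=\bigoplus_{w\in\partial T}\big(c_w+W^w_{xL_w}\big), \tag{12}$$
where $c_w$ is the sum of $xL_v$ over all $v\in T$ whose leftmost leaf is $w$. In the same way we obtain a version of $X_m$ from independent versions of the $X_{m_w}$, with $m_v-2$ in place of $xL_v$.

**Proposition 5.** *Let $r\in\mathbb N$. Let the size of $v$ be $L_v$, or else $m_v/m$ with $m\ge r$. An exploration that splits only vertices of size greater than $1/r$ has at most $16r$ leaves with probability at least $1-e^{-2r}$. If it splits all such vertices, then on this event at least $r/2$ leaves have size in $[1/(32r),1/r]$.*

*Proof:* Call a split balanced if each child gets at least a quarter. In both models this has conditional probability at least $1/2$. The number of leaves of size at least $1/(4r)$ never decreases, and it increases at each balanced split. So there are fewer than $4r$ balanced splits. By Hoeffding's inequality, $16r$ splits occur with probability at most $e^{-2r}$.

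If there are at most $16r$ leaves, those smaller than $1/(32r)$ have total size at most $1/2$. This gives the last statement. q.e.d.

The next proposition controls rounding. Put $e_v=m_v-mL_v$ and $c(m,i)=m-2+a_i+a_{m-i}-a_m$.

**Proposition 6.** *Consider an exploration that splits only vertices with $m_v\ge2$ and always has at most $k\le e^p$ leaves. Let $e^*=\max_{v\in T\cup\partial T}|e_v|$ and*
$$\eta=\sum_{v\in T}\big(c(m_v,m_{v1})-mL_vC(U^v)\big)+\sum_{w\in\partial T}e_wQ^w.$$
*Then $\|e^*\|_{2p}\lesssim p$, $E\eta^2\lesssim k$ and $\|\eta\|_p\lesssim\sqrt{kp}+p^3$.*

*Proof:* We have $e_\emptyset=0$ and
$$e_{v1}=U^ve_v+\epsilon_v,\qquad e_{v2}=(1-U^v)e_v-\epsilon_v,$$
where $\epsilon_v=m_{v1}-m_vU^v\in[-1,1]$. Let $E'$ denote conditional expectation just before $v$ is split.

• $\|e^*\|_{2p}\lesssim p$.

For $\Psi(x)=\cosh(x/10)-1$, the inequalities for $\cosh$ used above give
$$E'\big(\Psi(e_{v1})+\Psi(e_{v2})\big)\le\tfrac34\Psi(e_v)+1.$$
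Summing over the splits, we get $E\sum_{T\cup\partial T}\Psi(e_v)\le4k\le4e^p$. The claim follows.

• $S=\sum_{T\cup\partial T}e_v^2$ satisfies $ES\lesssim k$ and $\|S\|_p\lesssim k+p^3$.

We have $E'(e_{v1}^2+e_{v2}^2)\le\frac34e_v^2+14$. Thus $S/4\le14k+M$, where $M$ is the final value of a martingale with differences $O(1+e_v^2)$. This bounds $ES$. By (5) and the first claim,
$$\|M\|_p\lesssim p^{3/2}\|k+S\|_p^{1/2}+p^3,$$
which gives the bound on $\|S\|_p$.

• The bounds for $\eta$ hold.

Reveal first the splits and then the subtrees at the leaves. The summands of $\eta$ are then martingale differences. By (8), $c(m,i)=mC(i/m)+O(1)$. Also $m_{v1}/m_v\ge U^v/2$ and $m_{v2}/m_v\ge(1-U^v)/2$. So the mean value theorem bounds the summand of $v\in T$ by
$$O\big(1+|e_v|+|\ln(U^v(1-U^v))|\big).$$
The conditional variances of all summands add up to $O(k+S)$. The largest summand has $L_p$-norm $O(p^2)$. Now apply (5). q.e.d.

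## 3 Perturbations of the Quicksort process

We first show that a small change in the law of the tree can be undone by a small change of the path.

**Proposition 7.** *Let $\mathbf U$ have density $\rho$ with respect to the law of a uniform tree, with $|\rho-1|\le\delta\le1/4$. Then there is a uniform tree $\tilde{\mathbf U}$, a function of $\rho$ and $\mathbf U$, such that for $s\ge2$ and $1\le x\le e^p$*
$$\|Q(\mathbf U)-Q(\tilde{\mathbf U})\|_s\lesssim\delta s^2,\qquad\big\|d_*(W_x(\mathbf U),W_x(\tilde{\mathbf U}))\big\|_p\lesssim\delta p^3x.$$

*Proof:* Enumerate the coordinates as $U_1,U_2,\dots$, generation by generation. Let $\rho_j$ be the density of the first $j$ of them. Define
$$\tilde U_j=\frac1{\rho_{j-1}}\int_0^{U_j}\rho_j(U_1,\dots,U_{j-1},u)\,du,\qquad s_j^2=\int_0^1\big(\rho_j(U_1,\dots,U_{j-1},u)-\rho_{j-1}\big)^2du,$$
where $\rho_{j-1}$ is evaluated at $U_1,\dots,U_{j-1}$. Given these coordinates, $\tilde U_j$ is uniform. So $\tilde{\mathbf U}$ is a uniform tree, and the hybrid
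$$\mathbf U_{(j)}=(U_1,\dots,U_j,\tilde U_{j+1},\tilde U_{j+2},\dots)$$
has density $\rho_j\le2$. Since $\rho_j/\rho_{j-1}\ge1/2$, we have $\tilde U_j\ge U_j/2$ and $1-\tilde U_j\ge(1-U_j)/2$. By Cauchy–Schwarz,
$$|\tilde U_j-U_j|\le2s_j\sqrt{U_j\wedge(1-U_j)}.$$
Put $A^2=\sum_js_j^2$ and $B^2=\sum_vL_v^{3/2}(\tilde Z^v)^2$. Here $L_v$ belongs to $\mathbf U$ and $\tilde Z^v$ to $\tilde{\mathbf U}$.

• $|Q(\mathbf U)-Q(\tilde{\mathbf U})|\lesssim AB$ and $d_*(W_x(\mathbf U),W_x(\tilde{\mathbf U}))\lesssim pxAB$.

The hybrids $\mathbf U_{(j-1)}$ and $\mathbf U_{(j)}$ differ at a single vertex $v$. By (11), their values of $Q$ differ by $O(s_jL_v^{3/4}\tilde Z^v)$. Their paths have $d_*$-distance $O(px\,s_jL_v^{3/4}\tilde Z^v)$. Sum over $j$ and use Cauchy–Schwarz.

To pass to the limit, note that $W_x$ is a measurable map into a separable metric space. It can therefore be approximated in probability by functions of finitely many coordinates. As all densities are at most $2$, it follows that $W_x(\mathbf U_{(j)})\to W_x(\mathbf U)$ in probability.

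• $\|A\|_{2s}\lesssim\delta\sqrt s$.

Under the uniform law, $(\rho_j)$ is a martingale and $s_j$ is predictable. Moreover
$$E\Big(\sum_{i\ge j}s_i^2\,\Big|\,U_1,\dots,U_{j-1}\Big)=\operatorname{Var}(\rho\mid U_1,\dots,U_{j-1})\le\delta^2.$$
Summing over the largest index first, we obtain for $k\in\mathbb N$
$$EA^{2k}\le k!\sum_{j_1\le\dots\le j_k}E(s_{j_1}^2\cdots s_{j_k}^2)\le k!\,\delta^{2k}.$$
The density $\rho$ costs at most a factor $2$.

• $\|B\|_{2s}\lesssim s^{3/2}$.

The weights of one generation sum to $1$. By Jensen's inequality,
$$E\Big(\sum_{|v|=k}L_v^{3/2}\Big)^s\le E\sum_{|v|=k}L_v^{1+s/2}\le2(2/3)^k.$$
The $\tilde Z^v$ of generation $k$ are independent of these weights. Proposition 4 and the conditional Minkowski inequality give
$$\|B^2\|_s\lesssim s^2\sum_k(2/3)^{k/s}\lesssim s^3.$$

The three claims and Cauchy–Schwarz prove the proposition. q.e.d.

Call a positive probability density $f$ on $\mathbb R$ *$\theta$-smooth* if $f'$ is locally absolutely continuous, $|f'|\le\theta f$, and $|f''|\le\theta^2f$ a.e. This property is preserved under convolution with any probability measure.

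We next show that, outside a small event, $Q$ has a smooth conditional density and can be shifted at a proportional cost to the path.

**Proposition 8.** *There is a random triple $(\mathbf U,\omega,\zeta)$, with $\mathbf U$ a uniform tree, $\omega$ in a standard Borel space and $\zeta$ real, and a set $\mathcal G$ containing the triple whp, such that:*

1. *Given $\omega$, the variable $\zeta$ has a $\theta_0$-smooth density, for a deterministic $\theta_0\lesssim p$.*
2. *On $\mathcal G$ we have $Q(\mathbf U)=\zeta$.*
3. *If $(\mathbf U,\omega,\zeta)$ and $(\mathbf U',\omega,\zeta')$ lie in $\mathcal G$ and $1\le x\le e^p$, then $d_*(W_x(\mathbf U),W_x(\mathbf U'))\lesssim x|\zeta-\zeta'|$.*

*Proof:* Split all vertices with $L_v>1/(128p)$. By Proposition 5 there are whp at least $64p$ leaves $w$ with $1/(4096p)\le L_w\le1/(128p)$. Consider the first $64p$ of them. Let
$$J_w=\begin{cases}(3/4,7/8),&Q^{w1}\ge Q^{w2},\\(1/8,1/4),&Q^{w1}<Q^{w2}.\end{cases}$$
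The events $U^w\in J_w$ are independent with probability $1/8$. So whp at least $p$ of them occur. Let $\mathcal A$ consist of the first $p$ such leaves.

Condition on $\mathcal A$ and all coordinates outside $\mathcal A$. The $U^w$, $w\in\mathcal A$, are then independent and uniform on $J_w$. With the standard normal distribution function $\Phi$, write
$$|U^w-\tfrac12|=\tfrac14+\tfrac18\Phi(G_w).$$
The $G_w$ are independent standard normal. By (4), $Q^w=q_w(G_w)$ for a function $q_w$ with
$$q_w'(g)=\tfrac18\Phi'(g)\Big(C'\big(\tfrac34+\tfrac18\Phi(g)\big)+|Q^{w1}-Q^{w2}|\Big).$$
Since $C'\ge2\ln3$ on $[3/4,7/8]$, we have
$$q_w'\gtrsim\Phi',\qquad|q_w''(g)|\lesssim(1+|g|)q_w'(g),\qquad|q_w'''(g)|\lesssim(1+g^2)q_w'(g). \tag{13}$$

Let $z$ be the average of the $G_w$ and put $g_w=G_w-z$. Let $\omega$ consist of $\mathcal A$, the coordinates outside $\mathcal A$, and the $g_w$. If the selection of $\mathcal A$ fails, let $\omega$ record only this failure.

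Call $\omega$ *regular* if the selection succeeded, $\sum g_w^2\le6p$, and $\max_{w\in\mathcal A}Z^w$ is at most a suitable constant times $p$. By the chi-square tail bound and Proposition 4, $\omega$ is regular whp. Given a regular $\omega$, the variable $z$ is centred normal with variance $1/p$. The tree is then a function $\mathbf U(\omega,z)$, and
$$Q=\tau(z):=\text{const}+\sum_{w\in\mathcal A}L_wq_w(g_w+z)$$
is strictly increasing in $z$.

• On $[-2,2]$ we have $\tau'\gtrsim1$, $|\tau''|\lesssim\sqrt p\,\tau'$ and $|\tau'''|\lesssim p\tau'$.

At least half of the $|g_w|$ are at most $4$, and all are at most $\sqrt{6p}$. The claim follows from (13).

• The conditional law of $Q$ is within total variation distance $O(e^{-p})$ of an $O(p)$-smooth density.

On $[\tau(-2),\tau(2)]$ write the conditional density as $e^\psi$. Then
$$e^{\psi(\tau(z))}=\sqrt{\frac p{2\pi}}\,\frac{e^{-pz^2/2}}{\tau'(z)},\qquad\psi'(\tau(z))=-\frac{pz+\tau''(z)/\tau'(z)}{\tau'(z)}.$$
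The first claim gives $|\psi'|\lesssim p$ and $|\psi''|\lesssim p^{3/2}$. Extend $\psi$ to $\mathbb R$ by its tangents at the two end points. There the term $pz$ dominates $\tau''/\tau'$. So both tails decay, and each has mass $e^\psi/|\psi'|\le e^{-2p}$. Also $P(|z|>2)\le2e^{-2p}$. Normalizing $e^\psi$ proves the claim.

For regular $\omega$, let $\zeta$ have this density and couple it maximally with $Q$. For other $\omega$, let $\zeta$ be an independent logistic variable, whose density is $1$-smooth. Let $\mathcal G$ be the set of triples $(\mathbf U(\omega,z),\omega,\tau(z))$ with $\omega$ regular and $|z|\le2$. It contains our triple whp, and statements 1 and 2 hold.

For statement 3, let $z,z'$ be the parameters of the two triples. The first claim gives $|z-z'|\lesssim|\zeta-\zeta'|$. Apply (6) to the representation (12). The lengths and the constants $c_w$ are the same for both trees. The changes of the final values all have the same sign and sum to $x(\zeta-\zeta')$. By (11), each leaf process moves by
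$$O(xL_w|z-z'|p)=O(x|\zeta-\zeta'|).$$
q.e.d.

The main step says that a smooth variable can absorb errors attached to other trees, in such a way that independence is restored.

**Proposition 9.** *Let $\zeta$ and the pairs $(\mathbf U_i,\xi_i)$, $1\le i\le k\le e^p$, be independent. Assume that $\zeta$ has a $\theta$-smooth density, the $\mathbf U_i$ are uniform trees, $E\xi_i=0$ and $|\xi_i|\le b\le1/(10\theta)$.*

*Then there is a vector $(\tilde\zeta,\tilde{\mathbf U}_1,\dots,\tilde{\mathbf U}_k)$ with the law of $(\zeta,\mathbf U_1,\dots,\mathbf U_k)$ and the following properties. With $Q_i=Q(\mathbf U_i)$ and $\Delta_i=Q_i-Q(\tilde{\mathbf U}_i)$, for all $m_i\in[1,e^p]$,*
$$\Big|\tilde\zeta-\zeta-\sum_i\xi_i\Big|\le2\theta\sum_iE\xi_i^2, \tag{14}$$
$$\big\|d_*(W_{m_i}(\mathbf U_i),W_{m_i}(\tilde{\mathbf U}_i))\big\|_p\lesssim\theta bp^3m_i, \tag{15}$$
$$\Big\|\max_j\Big|\sum_{i\le j}m_i\Delta_i\Big|\Big\|_p\lesssim\sum_im_i\big(\theta|E(Q_i\xi_i)|+\theta^2b^2\big)+\theta b\Big(\Big(p\sum_im_i^2\Big)^{1/2}+p^3\max_im_i\Big). \tag{16}$$

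*Proof:* Let $\zeta_i=\zeta+\xi_1+\dots+\xi_i$, with density $f_i$ and distribution function $F_i$. Every $f_i$ is $\theta$-smooth. In particular $f_i(y+h)/f_i(y)$ lies between $e^{-\theta|h|}$ and $e^{\theta|h|}$. Put
$$\tilde\zeta=F_0^{-1}(F_k(\zeta_k)),$$
which has the law of $\zeta$.

The $\sigma$-fields $\mathcal H_i=\sigma\big(\zeta_i,(\mathbf U_j,\xi_j)_{j>i}\big)$ decrease in $i$. Given $\mathcal H_i$, with $\zeta_i=y$, the tree $\mathbf U_i$ has the density
$$\rho(\mathbf u)=\frac{E\big(f_{i-1}(y-\xi_i)\mid\mathbf U_i=\mathbf u\big)}{f_i(y)}$$
with respect to the uniform law. It satisfies $|\rho-1|\le e^{2\theta b}-1\le1/4$. Let $\tilde{\mathbf U}_i$ be the tree that Proposition 7 assigns to this density. Then (15) holds.

• The variables $\tilde\zeta,\tilde{\mathbf U}_k,\dots,\tilde{\mathbf U}_1$ are independent.

The variable $\tilde\zeta$ is $\mathcal H_k$-measurable. Each $\tilde{\mathbf U}_i$ is $\mathcal H_{i-1}$-measurable and is a uniform tree given $\mathcal H_i$.

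• (14) holds.

Taylor's formula and $E\xi_i=0$ give
$$|F_i(y)-F_{i-1}(y)|\le\theta\,E\xi_i^2\,f_{i-1}(y).$$
Let $h=2\theta E\xi_i^2$. Since $\theta h\le1/50$, we have $f_{i-1}\ge f_{i-1}(y)/2$ on $[y-h,y+h]$. Hence
$$F_{i-1}(y-h)\le F_i(y)\le F_{i-1}(y+h).$$
Thus $|F_i^{-1}-F_{i-1}^{-1}|\le h$. Sum over $i$.

• (16) holds.

Expand $f_{i-1}(y-\xi_i)=f_{i-1}(y)-\xi_if_{i-1}'(y)+O(\theta^2b^2f_{i-1}(y))$. Since $EQ_i=0$,
$$|E(\Delta_i\mid\mathcal H_i)|=\frac{|E(Q_if_{i-1}(y-\xi_i))|}{f_i(y)}\bigg|_{y=\zeta_i}\lesssim\theta|E(Q_i\xi_i)|+\theta^2b^2.$$
In the order $i=k,\dots,1$, the variables $m_i(\Delta_i-E(\Delta_i\mid\mathcal H_i))$ are martingale differences. By Proposition 7, their conditional variances are $O(\theta^2b^2m_i^2)$ and their $L_p$-norms are $O(\theta bm_ip^2)$. Apply (5). Reversing the order of the partial sums costs a factor $2$. q.e.d.

All these maps are given by explicit formulas. They depend measurably on the density of $\zeta$, so Proposition 9 may be applied conditionally.

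## 4 Coupling the discrete Quicksort process

For a coupling of $X_m$ with a uniform tree $\mathbf U$, define its *end error* by
$$\xi=\bar X_m-a_m-mQ(\mathbf U).$$
It has mean $0$. We control it together with the distance of the paths.

**Proposition 10.** *There are absolute constants $K_1,K$ with the following property. Let $N\ge2$ and $p\ge K\log_2N$. For every $m\le N$ there is a coupling of $X_m$ with a uniform tree such that, with probability at least $1-(2m-1)e^{-p/2}$,*
$$|\xi|\le K_1p^4+Kp^3\log_2m,\qquad d_*(X_m,W_m)\le K_1p^8+Kp^7\log_2m. \tag{17}$$

*Proof:* We use induction on $m$. The constant $K_1$ is fixed in the first step and $K$ is chosen last. No implied constant depends on $K$.

• The statement holds for $m\le p^7$, with $E\xi^2\lesssim m$.

Split all vertices with $m_v\ge2$, and let $X_m$ be the run of Quicksort with these integer sizes. There are $m$ leaves, each of integer size $1$, and
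$$\xi=\eta-\sum_{w\in\partial T}Q^w.$$
Proposition 6 and (5) give $E\xi^2\lesssim m$ and $\|\xi\|_p\lesssim p^4$. Since $X_m$ is nonnegative and increasing, whp
$$d_*(X_m,W_m)\le\bar X_m+\|W_m\|_\infty\lesssim|\xi|+m(p+\|Y\|_\infty)\lesssim p^8.$$
This fixes $K_1$.

From now on let $m>p^7$. Explore a uniform tree as follows. First follow the child of larger integer size until the size is at most $m/2$. Call this leaf $w_0$. Then, leaving $w_0$ alone, keep splitting leaves of integer size greater than $m/p^5$.

Abort if more than $16p^5$ leaves would be needed. By Proposition 5 this whp does not happen. If it does, complete the two processes by any coupling with the correct conditional marginals.

Condition on an exploration that was not aborted. Let $w_1,\dots,w_k$ be the other leaves from left to right, and write $m_i=m_{w_i}$. Then
$$m/4<m_0\le m/2,\qquad m_i\le m/p^5\ \ (i\ge1),\qquad1\le k<16p^5.$$
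For $0\le i\le k$ take independent couplings $(X^i,\mathbf U_i)$ of size $m_i$, as already constructed. Let $\xi_i$ be their end errors and $Q_i=Q(\mathbf U_i)$. The exploration and the $X^i$ define our version of $X_m$. The trees will be modified before we attach them.

Put $b=(K_1+1)p^4$, which dominates the first bound in (17). For $i\ge1$ let
$$\hat\xi_i=\xi_i1_{|\xi_i|\le b}-E(\xi_i1_{|\xi_i|\le b}).$$

• We have $E\hat\xi_i^2\lesssim m_ip$ and $|E(Q_i\hat\xi_i)|\lesssim p$. On the event $|\xi_i|\le b$ we have $|\xi_i-\hat\xi_i|\lesssim N^{-2}$.

Since $\bar X^i\le N^2$, we have $\|\xi_i\|_4\lesssim N^2$. For large $K$ the induction hypothesis gives $P(|\xi_i|>b)\le N^{-16}$. Hence
$$\|\xi_i-\hat\xi_i\|_2\le\|\xi_i1_{|\xi_i|>b}\|_2\lesssim N^{-2},$$
and the centring constant in $\hat\xi_i$ obeys the same bound.

Next, $E\hat\xi_i^2\le E\xi_i^2\lesssim m_ip$. For $m_i\le p^7$ this is the first claim. For $m_i>p^7$ it follows from $E\xi_i^2\le b^2+O(1)$. Finally, by (8),
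$$2m_iE(Q_i\xi_i)=\operatorname{Var}\bar X_{m_i}-\sigma^2m_i^2-E\xi_i^2=O(m_ip).$$
This proves the claim.

We now construct the tree. Extend $\mathbf U_0$ to a triple $(\mathbf U_0,\omega,\zeta)$ as in Proposition 8, using fresh randomness. Given $\omega$, the variable $m_0\zeta$ has a $\theta$-smooth density with $\theta=\theta_0/m_0\lesssim p/m$. Also $|\hat\xi_i|\le2b$ and $\theta b\lesssim p^{-2}$.

Apply Proposition 9, given $\omega$, to $m_0\zeta$ and the pairs $(\mathbf U_i,\hat\xi_i)$, $i\ge1$. Call the result $(m_0\tilde\zeta,\tilde{\mathbf U}_1,\dots,\tilde{\mathbf U}_k)$. With fresh randomness, draw $\tilde{\mathbf U}_0$ from the conditional law of $\mathbf U_0$ given $(\omega,\zeta)$, evaluated at $(\omega,\tilde\zeta)$.

The triple $(\tilde{\mathbf U}_0,\omega,\tilde\zeta)$ has the law of $(\mathbf U_0,\omega,\zeta)$. It is independent of the independent uniform trees $\tilde{\mathbf U}_1,\dots,\tilde{\mathbf U}_k$. Attaching $\tilde{\mathbf U}_i$ at $w_i$ therefore gives, unconditionally, a uniform tree $\mathbf U$. This completes the coupling.

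Put $\Delta_i=Q_i-Q(\tilde{\mathbf U}_i)$ for $0\le i\le k$. In the remaining claims we work on the event that all $k+1$ smaller couplings satisfy (17), and discard further events of total probability $O(e^{-p})$. In particular both triples lie in $\mathcal G$, so $\Delta_0=\zeta-\tilde\zeta$.

• $|\xi-\xi_0|\lesssim p^3$.

Telescoping over the exploration gives
$$\bar X_m-a_m=\sum_{v\in T}c(m_v,m_{v1})+\sum_{i=0}^k(m_iQ_i+\xi_i),$$
$$mQ(\mathbf U)=\sum_{v\in T}mL_vC(U^v)+\sum_{i=0}^k(m_i-e_{w_i})Q(\tilde{\mathbf U}_i).$$
With $\eta$ evaluated on the uniform tree $\mathbf U$, we obtain
$$\xi-\xi_0=\eta+\Big(m_0\Delta_0+\sum_{i=1}^k\xi_i\Big)+\sum_{i=1}^km_i\Delta_i. \tag{18}$$
Proposition 6 gives $|\eta|\lesssim p^3$. By (14) and the previous claim, the bracket is $O(\theta mp+1)=O(p^2)$. Since $\sum_{i\ge1}m_i^2\le m^2/p^5$, (16) gives
$$\max_j\Big|\sum_{i=1}^jm_i\Delta_i\Big|\lesssim p^2+\frac{p^{10}}m+\frac{p^5}m\cdot\frac m{p^2}\lesssim p^3. \tag{19}$$

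• $d_*(X_m,W_m(\mathbf U))\le\max_id_*(X^i,W_{m_i}(\mathbf U_i))+O(p^7)$.

By (5) applied to the $\hat\xi_i$,
$$\max_j\Big|\sum_{i=1}^j\xi_i\Big|\lesssim b\sqrt{pk}+bp\lesssim p^7. \tag{20}$$
The bound on the bracket in (18) now gives $m_0|\Delta_0|\lesssim p^7$. Using statement 3 of Proposition 8 for $i=0$ and (15) for $i\ge1$, we get
$$\max_{0\le i\le k}d_*(W_{m_i}(\mathbf U_i),W_{m_i}(\tilde{\mathbf U}_i))\lesssim p^7.$$
By (8), the final values of $X^i$ and $W_{m_i}(\tilde{\mathbf U}_i)$ differ by $\xi_i+m_i\Delta_i+O(1)$. By (19) and (20), the partial sums of these differences over the leaves, from left to right, are $O(p^7)$.

It remains to correct the lengths and the constants in (12). We have $e^*\lesssim p$ and $\max_i\|Y(\tilde{\mathbf U}_i)\|_\infty\lesssim p$. Convexity of $\phi$ gives $|\phi(x)-\phi(y)|\lesssim p|x-y|$ for $1\le x\le m$ and $0<y\le m$. So by (10)
$$d_*\big(W_{m_i}(\tilde{\mathbf U}_i),W_{mL_{w_i}}(\tilde{\mathbf U}_i)\big)\lesssim p^2,$$
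and these terms sum to $O(p^7)$. The discrete and continuous constants differ in total by at most $\sum_{v\in T}(|e_v|+2)\lesssim p^6$. Finally $p\sum_i|e_{w_i}|\lesssim p^7$. The claim follows from (6).

Every $m_i$ is at most $m/2$. So the last two claims give (17) once $K$ exceeds their implied constants. Since $k\ge1$, the failure probability is at most
$$(2m-2)e^{-p/2}+O(e^{-p})\le(2m-1)e^{-p/2}$$
for large $K$. q.e.d.

*Proof of Theorem 1:* Let $N=m=n+1$. Choose an integer $p\lesssim x$ with $p\ge K\log_2N$ and $2Ne^{-p/2}+e^{-p}\le e^{-x}$. By Propositions 10 and 4, with probability at least $1-e^{-x}$,
$$d_*(X_m,W_m)\lesssim p^8,\qquad\|Y\|_\infty\lesssim p.$$

For $t\in[0,m]$ put $l(t)=1\vee\lfloor nt/m\rfloor$ and $g(t)=X(n,l(t))$. Recall that $X(n,n)=X(n,n-1)$. The piecewise linear time change sending $lm/n$ to $l-1$, for $2\le l<n$, shows that $d_*(g,X_m)\le2p$. Hence there is a time change $\lambda$ of $[0,m]$ with
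$$\|\lambda-\mathrm{id}\|_\infty\lesssim p^7,\qquad\|g-W_m\circ\lambda\|_\infty\lesssim p^8.$$
From (2) and $H_j=\ln j+\gamma+O(1/j)$ we obtain
$$|a(n,l(t))-\mu(m,t')|\lesssim(1+|t-t'|)\ln n,\qquad t,t'\in[0,m].$$
Therefore $|nY_n(t/m)-mY(\lambda(t)/m)|\lesssim p^8$ for all $t$. Replacing the factor $m$ in front of $Y$ by $n$ costs $\|Y\|_\infty\lesssim p$. Thus $d(Y_n,Y)\lesssim p^8/n$. q.e.d.

## 5 The lower bound

The limit contains staircases whose steps are almost exact multiples of one height and follow each other almost instantly. In the discrete process each step takes at least one unit of time, during which the centring subtracts about $2\ln n$. We show that the nesting of the sublists prevents the discrete jumps from making up for this loss.

*Proof of Theorem 2:* Let $n$ be large and put
$$\Lambda=\ln n,\qquad q=500,\qquad j=\Big\lfloor\frac\Lambda{50q\ln\Lambda}\Big\rfloor,\qquad h=\Big\lceil\frac{4\Lambda}{\ln\Lambda}\Big\rceil,\qquad\varepsilon=\frac{j\Lambda}5.$$
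Let the sequence $\kappa_1,\dots,\kappa_I$ consist of $q$ blocks $(j,1,\dots,1)$, each with $j$ ones, followed by one further $1$.

Represent the sublist of ranks $a+1,\dots,b-1$ in the run of Quicksort by the interval $[a,b]$, where $b-a\ge2$. Its *cost* is $b-a-2$. Two such intervals are nested or have disjoint interiors.

Put $S(l)=X(n,l)-a(n,l)$. By (1) and (2), $S(l+1)-S(l)$ is the total cost of the intervals starting at $l$, minus
$$a(n,l+1)-a(n,l)=2\ln(n-l)+O(1). \tag{21}$$

• With probability at least $1-n^{-3+o(1)}$, every $[l,l+1]$ lies in at most $h$ intervals of length at most $\Lambda^8$.

Choose the pivots according to a uniform random order of the keys. The key $l+i$ is the pivot of an interval containing $[l,l+1]$ exactly when it comes first among $l+1,\dots,l+i$. The symmetric statement holds for the key $l+1-i$. These record events are independent and have probabilities $1/i$. At least $h$ of those with $i\le\Lambda^8$ occur with probability at most
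$$(2H_{\lfloor\Lambda^8\rfloor})^h/h!=n^{-4+o(1)}.$$
Sum over $l$.

• With probability at least $1-n^{-3}$ there are $y\in\mathbb R$, $J\in[\Lambda^6,64\Lambda^6]$ and times $0\le\tau_0<\dots<\tau_{I+1}\le\frac{127}{128}n$, with $\tau_{I+1}-\tau_0\le1$, such that
$$|nY(t/n)-y-J(\kappa_1+\dots+\kappa_i)|\le1\qquad\text{for }\tau_i\le t<\tau_{i+1},\ 0\le i\le I. \tag{22}$$

Apply Proposition 5 to the weights $L_v$, with $r$ a multiple of $4$ between $n/(64\Lambda^6)$ and $n/(32\Lambda^6)$. With probability at least $1-e^{-2r}$ we get $r/2$ leaves $w$ with $1/(32r)\le L_w\le1/r$. In the representation (12) of $W_n$, the leftmost $r/4$ of them occupy subintervals of $[0,\frac{127}{128}n]$.

Below each of these $r/4$ leaves follow the branch given by the word
$$2\ 1^{\kappa_1-1}2\ 1^{\kappa_2-1}2\cdots1^{\kappa_I-1}2,$$
which has length $2jq+2$. Call the leaf successful if at each step the child $u$ off the branch receives a fraction at most $\Lambda^{-10}$, and $\|Y^u\|_\infty$ is at most a fixed median of $\|Y\|_\infty$. The leaves are successful independently, each with probability at least
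$$(\Lambda^{-10}/2)^{2jq+2}\ge n^{-1/2}.$$
So with the stated probability some leaf $w$ is successful. Put $J=nL_w$.

The letters $2$ cut off adjacent intervals $[\tau_i,\tau_{i+1})$, $0\le i\le I$, each of length $O(\Lambda^{-4})$. For $1\le i\le I$, exactly $\kappa_i$ vertices of the branch begin at $\tau_i$. By (7), each of these adds its length $J+O(\Lambda^{-3})$ to $W_n$. By (9), the process belonging to each cut-off interval has supremum norm $O(\Lambda^{-2})$. There are fewer than $\Lambda$ terms of either kind. The centring $\mu(n,\cdot)$ varies by $O(\Lambda^{-2})$ on $[\tau_0,\tau_{I+1}]$. This proves (22).

In any coupling, both events hold with probability at least $1-n^{-2}$. Suppose they hold and $d(Y_n,Y)<(\varepsilon-1)/n$. We shall derive a contradiction.

A time change realizing this bound maps $\tau_i/n$, $1\le i\le I$, to a jump time $(t_i+1)/n$ of $Y_n$. The integers $t_1<\dots<t_I$ satisfy $t_I-t_1\le2\varepsilon$. With $t_0=t_1-1$ and $t_{I+1}=t_I+1$, (22) gives
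$$|S(l)-y-J(\kappa_1+\dots+\kappa_i)|\le\varepsilon\qquad\text{for }t_i<l\le t_{i+1},\ 0\le i\le I. \tag{23}$$
In this range (21) equals $2\Lambda+O(1)$.

By (23), all intervals starting in $[t_1,t_I]$ have length at most $\Lambda^8$. Call such an interval *long* if its cost is at least $\Lambda^4$, and *short* otherwise. Again by (23), long intervals start only at the $t_i$. At each $t_i$, $1\le i\le I$, at most $h$ intervals start, with total cost at least $J-2\varepsilon$. So at least one of them is long.

Let $k_i\ge1$ be the number of long intervals starting at $t_i$, and let $P_i$ be their total cost. All long intervals contain $[t_I,t_I+1]$ and hence are nested. Therefore
$$\sum_ik_i\le h,\qquad P_i/k_i\ \text{ is decreasing in }i. \tag{24}$$

• For $1\le i<I$,
$$|P_i-\kappa_iJ|\le\Lambda^3,\qquad S(t_{i+1})-S(t_i)+\Lambda\le P_i\le S(t_i+1)-S(t_i)+3\Lambda. \tag{25}$$

A short interval starting in $[t_i,t_{i+1})$ ends at or before $t_{i+1}$. Otherwise it would contain the long interval starting at $t_{i+1}$. So these short intervals have total cost at most $h(t_{i+1}-t_i)\le2h\varepsilon=o(\Lambda^3)$. Together with (21) and (23), this gives the first statement.

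The upper bound for $P_i$ follows directly from (21). For the lower bound use $t_{i+1}-t_i\ge1$ and $h=o(\Lambda)$:
$$S(t_{i+1})-S(t_i)\le P_i+(h-2\Lambda+O(1))(t_{i+1}-t_i)\le P_i-\Lambda.$$

• Along the indices $i<I$ with $\kappa_i=1$, the sequence $k_i$ is nondecreasing.

For two such indices $i<i'$, (24) and (25) give
$$k_{i'}\ge k_iP_{i'}/P_i\ge k_i(1-2\Lambda^{-3})>k_i-1.$$

• From the last index of one block to the last index of the next, $k_i$ strictly increases.

Suppose both values equal $k$. Let the later block have the indices $i,\dots,i+j$. For each index $i'$ in this block, (24) and (25) give $P_{i'}/k_{i'}=(J/k)(1+O(\Lambda^{-3}))$. Hence
$$k_{i'}=k\kappa_{i'}(1+O(\Lambda^{-3})).$$
Both $k_{i'}$ and $k\kappa_{i'}$ are integers, and $k\kappa_{i'}\le\Lambda^2$. So they are equal. Thus $k_i=jk$ and $k_{i+1}=\dots=k_{i+j}=k$. Now (24) implies
$$P_i\ge P_{i+1}+\dots+P_{i+j}.$$
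By (25) and (23), the left side is at most $jJ+2\varepsilon+3\Lambda$. The right side is at least
$$S(t_{i+j+1})-S(t_{i+1})+j\Lambda\ge jJ-2\varepsilon+j\Lambda.$$
This gives $(j-3)\Lambda\le4\varepsilon=\frac45j\Lambda$, which is false for large $n$.

By the last two claims, the $j$ ones in block number $\alpha$ all have $k_i\ge\alpha-1$. Consequently
$$\sum_ik_i\ge\frac{jq(q-1)}2=(4.99+o(1))\frac\Lambda{\ln\Lambda}>h,$$
contradicting (24). Hence $d(Y_n,Y)\ge(\varepsilon-1)/n$ on our two events, and $\varepsilon$ has order $\ln^2n/\ln\ln n$. q.e.d.

*Proof of Corollary 3:* The lower bounds follow from Theorem 2. For $\pi$ we use Strassen's theorem: for every $\delta>\pi(Y_n,Y)$ there is a coupling with $P(d(Y_n,Y)>\delta)\le\delta$.

For the upper bounds take $x=4s\ln n$ in Theorem 1. The bound for $\pi$ is immediate. On the exceptional event use
$$d(Y_n,Y)\le\|Y_n-Y\|_\infty\le n+\|Y\|_\infty.$$
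By Cauchy–Schwarz and Proposition 4, this event contributes $O(s/n)$ to the $L_s$-norm.

For the last statement take $s=1$ and $\delta=2K_0x^8/n$. Outside the exceptional event,
$$|Y_n(t)-Y(t)|\le\delta+\sup_{|t'-t|\le\delta}|Y_n(t')-Y_n(t)|.$$
Both $X(n,l)$ and $a(n,l)$ increase in $l$. So the expectation of the supremum is at most $2/n$ times the increase of $a(n,\cdot)$ over at most $2\delta n+1$ steps. By (21) this is $O(\delta\ln n)$, uniformly in $t$. q.e.d.
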